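# Scheduling with Release Dates and a Shared Resource via Thin Containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study makespan minimization on identical machines that share one renewable resource. Jobs have release dates, and their processing times may depend on the amount of the resource they receive. The problem contains parallel task scheduling with release dates, where the best known ratio has been 2 for two decades. It also contains scheduling with resource-dependent processing times, where the best known ratio is $7/2+\varepsilon$.

We give a $(3/2+\varepsilon)$-approximation for the general problem. A ratio below $3/2$ is NP-hard in both special cases, so this determines their approximation thresholds. We also give an approximation scheme for polynomially bounded resource capacity.

Following the approach of Deppert, Jansen, Khan, Rau and Tutas to peak demand minimization, we schedule all jobs except a thin container almost optimally, and then open a gap for the container. Our repacking only delays jobs, and therefore respects release dates.

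## 1 Introduction

Jobs in a computing center arrive over the day and compete for processors, memory or a capped power supply. Many of them run faster when they receive a larger share. The operator wants to finish the workload early without overdrawing the shared resource.

We call the resulting problem *Resource Scheduling with Release Dates* (RSR). There are $m$ identical machines, a resource of capacity $R\in\mathbb N$, and $n$ jobs. Job $j$ has a release date $r_j\ge0$ and a nonempty list of *modes*. A mode $(w,p)$ consists of a demand $w\in\{0,\dots,R\}$ and a processing time $p>0$. A schedule selects a mode and a start time $s_j\ge r_j$ for each job, which then runs during $[s_j,s_j+p)$. At any time, at most $m$ jobs may run, and their total demand may be at most $R$. The objective is to minimize the makespan. All numbers are encoded in binary.

For $m=n$, the resource can be read as a pool of $R$ processors, and we obtain *parallel task scheduling with release dates*. The tasks are *rigid* if each has one mode, and *moldable* otherwise. Geometrically, these are rectangles that may be sliced, as in peak demand minimization [2]. There the horizon is fixed and the capacity is minimized, whereas here the capacity is fixed.

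For rigid tasks without release dates, Garey and Graham [8] showed in 1975 that list scheduling has ratio 2. Jansen and Thöle [16] gave a polynomial-time approximation scheme (PTAS) for polynomially many processors. Jansen [12] then obtained $3/2+\varepsilon$ for any number of processors, also for moldable tasks. With release dates, Naroska and Schwiegelshohn [20] and Johannes [17] proved that list scheduling still has ratio 2. To our knowledge, this bound has not been improved.

With a machine limit, one mode per job and no release dates, the ratio went from $3-3/m$ [8] to $2+\varepsilon$ [21], and finally to $3/2+\varepsilon$ in work of Jansen and Rau [15]. With several modes, the problem is known as *scheduling with resource-dependent processing times*. Grigoriev, Sviridenko and Uetz [9] gave a $3.75$-approximation, even for unrelated machines. Kellerer [18] gave $7/2+\varepsilon$ for identical machines, which is the best published absolute ratio that we know of. Jansen, Maack and Rau [13] gave an asymptotic scheme. None of these results allows release dates.

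### 1.1 Our Contributions

Let $|I|$ be the input length and $p_{\max}$ the longest processing time of any mode.

**Theorem 1.** *For every fixed $\varepsilon>0$, one can compute a schedule for RSR of makespan at most*

* *(a) $(1+\varepsilon)\mathrm{OPT}+p_{\max}$, in time polynomial in $|I|$;*
* *(b) $(1+\varepsilon)\mathrm{OPT}$, in time polynomial in $|I|$ and $R$.*

Part (b) is a PTAS whenever the input lists a processing time for every possible demand. The additive term in (a) comes from a *container* of constantly many jobs with small total demand. Running the container last gives only the ratio $2+\varepsilon$. Inserting it into the schedule gives the main result.

**Theorem 2.** *For every fixed $\varepsilon>0$, RSR has a deterministic polynomial-time $(3/2+\varepsilon)$-approximation algorithm.*

Unless P = NP, the constant $3/2$ is optimal, already for rigid parallel tasks. Reversing time gives the same results for jobs with delivery times in place of release dates.

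Our plan is the one of Deppert et al. [2]. They guess a profile and use linear programs to place everything except a thin container. They then shift jobs to make room for it. Their repacking mirrors the schedule and moves jobs in both directions, which release dates forbid. It also raises the peak demand, which we cannot do.

The new ingredient is to keep more information about the container. Each of its jobs retains a reservation at the times common to all its fractional positions. Moreover, each of these positions is also used by many scheduled jobs of at least the same demand. We show that these two properties allow the container to be inserted by delays alone, under both limits at once.

### 1.2 Related Work

The closest results are those of Jansen [12] and of Jansen and Rau [15], which also reach $3/2+\varepsilon$ by creating a gap for leftover jobs. Harren et al. [11] use this strategy for strip packing. Eberle et al. [3] refined it to obtain the tight ratio $3/2+\varepsilon$ for peak demand minimization. For sequential jobs with release dates and no resource, there is a PTAS [10]. Recent work on parallel tasks includes faster algorithms with an additive term [4].

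The other tools we use are standard. They are linear grouping [6], guessing the largest items before rounding a vertex of a linear program [7, 14, 19], and filling the space beside wide items with narrow ones [5, 13].

## 2 Preliminaries

**Notation.** We assume $m\le n$. A set of jobs is *admissible* if it has at most $m$ members and total demand at most $R$. The *size* of a mode $(w,p)$ is $z=\max\{w/R,1/m\}$, and its *volume* is $zp$. A set of total size at most 1 is admissible, and an admissible set has total size at most 2. If at most $m$ jobs run at any time, greedy interval coloring assigns them to machines.

**Next Fit Decreasing Height.** We use one result from the literature.

**Theorem 3** (Coffman et al. [1]). *Rectangles of width at most 1, height at most $h$ and total area $A$ can be packed in polynomial time into a strip of width 1 and height $2A+h$.*

Take sizes as widths and processing times as heights. Then released jobs of total volume $A$ and processing time at most $h$ can be scheduled in time $2A+h$.

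**Split jobs.** Consider a linear program with nonnegative variables, one equation per job stating that its variables sum to 1, and at most $M$ further constraints. A vertex has at most $n+M$ positive entries. Hence at most $M$ jobs are *split*, meaning that they have more than one positive variable.

## 3 Finding bounds on OPT

Let $L$ be the maximum over all jobs of the release date plus the shortest processing time. Running the jobs one by one after time $L$ shows that
$$L\le \mathrm{OPT}\le (n+1)L .$$
So among polynomially many values $T=(1+\varepsilon)^iL$, one lies in $[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$. We try all of them and keep the best schedule.

**Lemma 4.** *Rounding all processing times up to multiples of $\rho=\varepsilon L/n$ increases OPT by at most $\varepsilon L$.*

*Proof.* Number the jobs by their start times in an optimal schedule, and delay the $k$-th job by $(k-1)\rho$. If one job ended no later than another started, this remains true after the rounding. Hence jobs that now run together overlapped pairwise before. Pairwise overlapping intervals have a common point, so these jobs are admissible. The makespan grows by at most $n\rho$. ∎

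The lemma also covers processing times given by an oracle that is non-increasing in the demand. For each multiple of $\rho$ up to $(n+2)L$, binary search finds the least demand that achieves it, and we list these modes.

For completeness, we recall the known lower bound. Turn the numbers of a PARTITION instance into the demands of unit-time jobs released at time 0. Let $R$ be half their sum and let $m=n$. Rounding the start times of unit-time jobs down to integers preserves feasibility. So OPT is 2 for a yes-instance and at least 3 otherwise, and a ratio below $3/2$ is NP-hard.

## 4 General algorithm

In this section we describe the output of our approximation scheme and show how to insert its container. The scheme itself follows in Section 5.

Divide a horizon $[0,H)$ into $N$ *layers* of equal length. A *block* consists of a demand and an interval formed by consecutive layers. It occupies one machine and its demand throughout the interval. A block can *carry* a sequence of jobs in given modes if three conditions hold: the jobs are released by its start, their demands are at most its demand, and their total processing time is at most its length. A block that is delayed can still carry its jobs.

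**Definition 5.** Let $\mathcal B$ be a family of blocks, and let $C$ be a set of at most $M$ jobs. Each $j\in C$ has a nonempty set of *candidates*, which are blocks that can carry $j$. Let $w_j$ be the least demand of a candidate of $j$. We call $C$ a *thin container for $\mathcal B$* if the following hold, where $K=4MN$.

* **(P1) Reservation.** For every time $t$, take the blocks of $\mathcal B$ that run at $t$. Add every $j\in C$ all of whose candidates contain $t$, with demand $w_j$. The resulting set is admissible.
* **(P2) Backing.** For every candidate, with demand $w$ and interval $J$, the family $\mathcal B$ has at least $K$ blocks with interval $J$ and demand at least $w$.

If $C\neq\emptyset$, these properties imply $m\ge K$, and every candidate has demand at most $R/K$. Therefore:
$$\text{any choice of one candidate per job is admissible and has total demand at most } R/4. \tag{$*$}$$

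**Theorem 6.** *Fix $\varepsilon\le1/4$ with $1/\varepsilon\in\mathbb N$. Let $T\ge L$ and $H=(1+2\varepsilon)T$. There is a polynomial-time algorithm that either correctly reports $T<\mathrm{OPT}$, or lowers each release date by at most $\varepsilon T$ and partitions the jobs into*

1. *jobs carried by a family $\mathcal B$ of blocks in $[0,H)$,*
2. *a thin container $C$ for $\mathcal B$, and*
3. *a set $X$, with modes of processing time at most $\varepsilon T$ and total volume at most $13\varepsilon T$.*

*If all processing times are multiples of $\rho$, one can also achieve $C=\emptyset$, in time polynomial in $|I|$, $R$ and $T/\rho$.*

The next theorem is the repacking step.

**Theorem 7.** *Let $C$ be a thin container for $\mathcal B$. In polynomial time, one can choose a candidate for each job of $C$ and delay the blocks and the chosen candidates by nonnegative amounts, so that all of them end by $3H/2$ and those running at any time are admissible.*

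*Proof.* Scale time so that $H=1$. Call a job of $C$ *low* if it has a candidate of length at most $1/2$, and choose such a candidate. Call the other jobs *tall*, and choose a candidate of demand $w_j$ for each of them. For a set $F$ of tall jobs, write $w(F)=\sum_{j\in F}w_j$.

If no job is tall, start all chosen candidates at time 1. This is feasible by $(*)$. From now on, assume that a tall job exists.

*Choosing the cut.* Every candidate of a tall job starts before $1/2$ and ends after $1/2$. Let $\theta$ be the earliest end among **all** candidates of tall jobs, whether chosen or not. Then $\theta>1/2$, and all these candidates contain $[1/2,\theta)$.

Call a block of $\mathcal B$ *early* if it starts before $\theta$, and *late* otherwise. For $t\ge\theta$, let $W(t)$ and $D(t)$ be the total demands of the early and the late blocks that run at $t$ in the given schedule. The function $W$ is non-increasing and vanishes from time 1 on. Define
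$$\tau=\min\{t\ge\theta: W(t)\le R/2\}\in[\theta,1].$$

*Choosing the blocks that stay.* Assign the blocks of $\mathcal B$ to machines. By (P2), there are $K$ machines on which a block ends exactly at $\theta$. Call them *cut machines*. No early block runs on a cut machine from time $\theta$ on.

Split the cut machines into $4N$ groups of $M$ machines each. In each layer from $\theta$ on, at most three groups have late blocks of total demand greater than $D(t)/4$. Since there are at most $N$ such layers, some group $G$ never exceeds this bound. Let $Y(t)$ be the demand at time $t$ of the late blocks on $G$. Then
$$Y(t)\le D(t)/4\qquad\text{for all } t\ge\theta .$$

*The new schedule.*

* Early blocks, and late blocks on $G$, stay in place.
* All other late blocks are delayed by $1/2$.
* The chosen candidate of each tall job is delayed by $1/2$.
* The chosen candidate of each low job is moved so that it ends at $\tau+1/2$.

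Since $\tau+1/2>1$, the last move is also a delay. Low jobs now run within $[\tau,\tau+1/2)$, and everything ends by $3/2$. The blocks can keep their machines, because delayed blocks start at $\theta+1/2>1$ or later, when all unmoved blocks have ended. It remains to check the two limits at each time $t$.

**Case 1: $t<\theta$.** The same blocks run as before, and no low job runs. A tall job runs only if $t\ge1/2$, and then all its candidates contain $t$. So (P1) gives admissibility.

**Case 2: $\theta\le t<\theta+1/2$.** No delayed block runs yet. The $K-M\ge M$ cut machines outside $G$ are idle, so there are enough machines for $C$.

If $t\ge\tau$, then by $(*)$ the total demand is at most
$$W(t)+Y(t)+R/4\le R/2+R/4+R/4=R.$$

Now let $t<\tau$, so that no low job runs. Let $F'$ be the set of tall jobs all of whose candidates contain $t$, and let $F''$ be the set of the other tall jobs. Put
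$$Z=R-W(t)-w(F').$$
Property (P1) at time $t$ gives $D(t)\le Z$, and hence $Y(t)\le Z/4$.

We claim that $w(F'')\le Z/4$ as well. This is clear if $F''$ is empty. Otherwise, let $j\in F''$ maximize $w_j$. Some candidate of $j$ has ended by time $t$. By (P2), there are $K$ blocks with the interval of this candidate and demand at least $w_j$. None of them is counted in $W(t)$.

Pick a time $t_0\ge1/2$ in the last layer before $\theta$. In the given schedule, these $K$ blocks run at $t_0$, and so do all blocks counted in $W(t)$. Every candidate of a tall job contains $t_0$. Thus (P1) at $t_0$ yields
$$W(t)+Kw_j+w(F')\le R.$$
It follows that $w(F'')\le Mw_j\le MZ/K\le Z/4$, as claimed.

The total demand at time $t$ is therefore at most
$$W(t)+w(F')+Y(t)+w(F'')\le R-Z+Z/2\le R.$$

**Case 3: $\theta+1/2\le t<3/2$.** All unmoved blocks have ended. In particular, the $M$ machines of $G$ are idle, so there are enough machines for $C$.

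Put $t'=t-1/2\in[\theta,1)$. The running blocks have total demand at most $D(t')\le R-W(t')$. So it suffices to show that the running jobs of $C$ have total demand at most $W(t')$.

If $t'<\tau$, then $W(t')>R/2$, and $(*)$ gives the bound. If $t'\ge\tau$, all low jobs have ended. Among the running tall jobs, if there are any, let $j$ maximize $w_j$. Its chosen candidate originally contained $t'$ and started before $\theta$. The $K$ blocks that back this candidate are therefore counted in $W(t')$. Hence $W(t')\ge Kw_j\ge Mw_j$, which covers all running tall jobs. ∎

*Proof of Theorem 2.* Take $T\in[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$, and apply Theorem 6 and then Theorem 7. All jobs are released by time $T$, so Theorem 3 lets us append $X$ in time $27\varepsilon T$. Finally, delay the whole schedule by $\varepsilon T$ to restore the original release dates. The makespan is at most
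$$\tfrac32(1+2\varepsilon)T+28\varepsilon T\le\left(\tfrac32+31\varepsilon\right)(1+\varepsilon)\,\mathrm{OPT}.$$
Rescaling $\varepsilon$ completes the proof. ∎

*Proof of Theorem 1.* For (a), proceed in the same way, but instead of applying Theorem 7, start all jobs of $C$ at time $H$. This is feasible by $(*)$, and the makespan is at most $(1+30\varepsilon)T+p_{\max}$. For (b), first apply Lemma 4, so that $T/\rho=O(n^2/\varepsilon)$. Then use the version of Theorem 6 with $C=\emptyset$. ∎

## 5 Approximation scheme for RSR

This section proves Theorem 6. Scale time so that $T=1$. Then $H=1+2\varepsilon\le3/2$.

### Classification of jobs

Put
$$Q=(2/\varepsilon+1)^{2/\varepsilon^2},\qquad \kappa=\frac{\varepsilon^5}{16Q}.$$
The algorithm tries each $\delta\in\{\varepsilon\kappa^k: 0\le k<1/\varepsilon\}$ and sets
$$\gamma=\varepsilon\delta,\qquad \nu=\frac{\varepsilon^2\gamma}{4Q},\qquad \mu=\frac{\varepsilon^2\nu}{4}=\kappa\delta,\qquad N=\frac H\nu,\qquad M=\frac4{\varepsilon\nu}.$$
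Note that $M\mu=\varepsilon$. The horizon splits into *slots* of length $\gamma$, and each slot splits into layers of length $\nu$. Both divisions are exact.

We round each release date down to a multiple of $\gamma$. This lowers it by at most $\varepsilon$ and does not increase OPT.

A mode is *long* if $p>\delta$, *medium* if $\mu<p\le\delta$, and *short* if $p\le\mu$. A short mode is *wide* if its size exceeds $\varepsilon$, and *narrow* otherwise.

### Profile and linear program

A *profile* specifies at most $2/\varepsilon$ *boxes* for each layer. Box $b$ is a block on that layer, and its demand $u_b$ is the demand of some mode in the input. There are polynomially many profiles.

Given a profile, job $j$ has four kinds of *options*:

* **Interval:** a long mode, together with an interval of consecutive slots that lies in $[r_j,H)$ and has length at least $p$.
* **Box:** a short mode, together with a box that starts at $r_j$ or later and has demand at least $w$.
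* **Pool:** a narrow mode, together with a layer that starts at $r_j$ or later.
* **Tail:** a short or medium mode.

Each option $o$ has a variable $x_o\ge0$, and the variables of each job sum to 1. Write $w_o$, $p_o$ and $z_o$ for the demand, processing time and size of its mode. For a layer $\ell$, let $A_\ell$ be the set of interval options that cover $\ell$, let $P_\ell$ be the set of its pool options, and let $B_\ell$ be the set of its boxes. The constraints are

$$\sum_{o\in A_\ell}w_ox_o+\sum_{b\in B_\ell}u_b+\frac1\nu\sum_{o\in P_\ell}w_op_ox_o\le R\qquad\text{for each layer }\ell,\tag1$$

$$\sum_{o\in A_\ell}x_o+|B_\ell|+\frac1\nu\sum_{o\in P_\ell}p_ox_o\le m\qquad\text{for each layer }\ell,\tag2$$

$$\sum_{o\text{ uses }b}p_ox_o\le\nu\qquad\text{for each box }b,\tag3$$

$$\sum_{o\text{ tail}}z_op_ox_o\le7\varepsilon.\tag4$$

Their number is at most $2N+2N/\varepsilon+1\le M$.

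**Lemma 8.** *If $\mathrm{OPT}\le1$, then for some $\delta$ and some profile, this program has an integral solution.*

*Proof.* Fix an optimal schedule and its modes. Its total volume is at most 2. The $1/\varepsilon$ ranges $(\kappa\delta,\delta]$ are disjoint, so for one choice of $\delta$ the medium jobs have volume at most $2\varepsilon$. Assign these jobs to the tail.

Stretch the schedule by giving each job the interval $[Hs_j,H(s_j+p))$. For a long job, this interval is longer than $p+2\gamma$. It therefore contains an interval of consecutive slots of length at least $p$, and we assign the job to that option.

Run each short job during $[Hs_j,Hs_j+p)$. Every job now stays inside its stretched interval, so both limits still hold. The short jobs that cross a given slot boundary have volume at most $2\mu$. Assign all such jobs to the tail, which adds volume at most $2\mu H/\gamma\le\varepsilon$.

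Every other short job lies inside one slot. Its release date is a multiple of $\gamma$, so it is released by the start of that slot. We now treat each slot separately and assign its short jobs fractionally.

*Grouping the wide jobs.* At most $2/\varepsilon$ wide jobs run at once, so their total processing time in the slot is at most $2\gamma/\varepsilon$. Concatenate their processing intervals in order of non-increasing demand. Cut the result into $q\le2/\varepsilon^2$ groups of length $\varepsilon\gamma$, where the last group may be shorter. A job may be cut into several pieces. Let $d_g$ be the largest demand in group $g$. Every piece in a group $g<q$ has demand at least $d_{g+1}$.

The *configuration* of an instant is the vector $c=(c_1,\dots,c_{q-1})$, where $c_g$ counts the pieces of group $g$ that run at that instant. There are at most $Q$ configurations. Let $S_c$ be the set of instants of the slot with configuration $c$, and let $y_c$ be its total length.

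Give configuration $c$ to $\lfloor y_c/\nu\rfloor$ layers of the slot. Each of these layers gets $c_g$ boxes of demand $d_{g+1}$, for every $g<q$. Any remaining layers get no boxes.

*Assigning the wide jobs.* Send group 1 to the tail, which adds volume at most $\varepsilon\gamma$. Distribute group $g+1$ among the boxes created for $c_g$, and send whatever does not fit to the tail.

For $g<q$ we have $\sum_c y_cc_g=\varepsilon\gamma$, which is at least the length of group $g+1$. So a shortage of box length arises only from rounding the values $y_c$ down. Summed over all groups, the shortage is at most $Q\nu\cdot 2/\varepsilon$. Sizes are at most 1, so this also bounds the volume sent to the tail. Constraint (3) holds by construction.

*Assigning the narrow jobs.* Each layer with configuration $c$ receives, in its pool, the fraction $\nu/y_c$ of the processing that each narrow job gets during $S_c$. The unassigned remainder has volume at most $2\nu$ per configuration and goes to the tail.

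Consider a layer with configuration $c$. The long jobs are the same throughout the slot. At every instant of $S_c$, the running wide jobs are at least as many as the layer's boxes and have at least their total demand. The pool terms in (1) and (2) equal the average demand and the average number of the narrow jobs that run during $S_c$. Averaging the two limits over $S_c$ therefore proves (1) and (2). In the remaining layers, only long jobs contribute, so the constraints hold there too.

*The tail.* Each slot contributes volume at most
$$\varepsilon\gamma+2Q\nu/\varepsilon+2Q\nu\le2\varepsilon\gamma.$$
The total tail volume is thus at most $2\varepsilon+\varepsilon+2\varepsilon H\le6\varepsilon$.

*Making the solution integral.* Delete all variables of value zero, replace the bound in (4) by $6\varepsilon$, and take a vertex of the resulting nonempty polytope. At most $M$ jobs are split, and all of them are short. Move each of them entirely to the tail. This preserves (1)–(3) and adds volume at most $M\mu=\varepsilon$. ∎

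### Guessing the largest jobs

Recall that $K=4MN$. For every $\delta$ and every profile, the algorithm tries all ways to *pin* at most $KN^2+7M$ jobs to one option each. For the unpinned jobs, it then deletes

* every interval option, unless at least $K$ jobs are pinned to the same interval with at least the same demand, and
* every tail option of volume greater than $\mu$.

If $\mathrm{OPT}\le1$, one of the restricted programs is feasible. To see this, take the solution from Lemma 8. For each of the at most $N^2$ intervals, pin the $K$ jobs of largest demand that use it, or all of them if there are fewer. Also pin the tail jobs of volume greater than $\mu$, of which there are at most $7\varepsilon/\mu=7M$. No option used by this solution is deleted.

If all restricted programs are infeasible, the algorithm reports $T<\mathrm{OPT}$. Otherwise, it computes a vertex $x$ of a feasible one. At most $M$ jobs are split in $x$, and none of them is pinned.

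### Algorithm to place the jobs

We first place the jobs that are not split. A job with an interval option becomes a block with that interval and demand. Each box becomes a block, which can carry its jobs by (3). Jobs with a tail option go to $X$.

For each layer, sort its pool jobs by non-increasing demand and divide them, in this order, into *lanes*. A lane is closed as soon as its total processing time reaches $\nu$. So every lane has length less than $\nu+\mu$, and only the last one can be shorter than $\nu$.

Move the first lane to $X$. Turn each other lane into a block on this layer, with the demand of its first job. If the lane is closed, move its last job to $X$. The block can carry the remaining jobs.

**Claim 9.** *The total demand and the number of the lane blocks of a layer are at most the contributions of its unsplit pool jobs to (1) and (2), respectively. The jobs moved from this pool to $X$ have volume at most $3\varepsilon\nu$.*

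*Proof.* Suppose that lane $i+1$ exists, and let $u$ be the demand of its block. Lane $i$ has length at least $\nu$, and all its demands are at least $u$. So lane $i$ contributes at least $u$ to (1) and at least 1 to (2). Summing over $i$ proves the first statement.

In particular, the lane blocks are admissible, so their total size is at most 2. The last jobs removed from them thus have volume at most $2\mu\le\varepsilon\nu$. The first lane consists of narrow jobs and has volume at most $\varepsilon(\nu+\mu)\le2\varepsilon\nu$. ∎

Let $\mathcal B$ be the family of all blocks created so far.

Now consider the split jobs. If a split job has a positive box, pool or tail variable, put it into $X$ in the corresponding mode. This mode has volume at most $\mu$. For box and pool options, this is because the mode is short. For tail options, it follows from the deletion rule.

The other split jobs form $C$. The candidates of such a job are its interval options with positive variable.

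Property (P2) holds by the deletion rule, because every job pinned to an interval has become a block. For (P1), consider a time $t$ in layer $\ell$. By Claim 9, the total demand and the number of the blocks at $t$ are at most what the boxes and the unsplit jobs contribute to (1) and (2). A job $j\in C$ all of whose candidates contain $t$ contributes at least $w_j$ to (1) and exactly 1 to (2). Hence (P1) holds, and $C$ is a thin container for $\mathcal B$.

Every mode in $X$ has processing time at most $\delta\le\varepsilon$. The volume of $X$ is at most
$$7\varepsilon+M\mu+3\varepsilon\nu N\le13\varepsilon.$$
The numbers $M$ and $N$ are at most $2^{\mathrm{poly}(1/\varepsilon)}$. So the enumeration and the linear programs take time $|I|^{2^{\mathrm{poly}(1/\varepsilon)}}$.

### Polynomially bounded capacity

Suppose that all processing times are multiples of $\rho$. For each $\delta$ and each profile, we search directly for an integral solution of (1)–(4), by dynamic programming over the jobs.

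A state records the current value of each sum over options in (1)–(4), and there are constantly many such sums. Each value is an integer, a multiple of $\rho$, or, in (4), a multiple of $\rho/(Rm)$. The constraints bound these values, so each sum takes a number of values polynomial in $n$, $R$ and $T/\rho$. The number of states is therefore polynomial in the same quantities.

By Lemma 8, the search succeeds if $\mathrm{OPT}\le T$. We then place the jobs as above. No job is split, so $C=\emptyset$. This completes the proof of Theorem 6. ∎

## 6 Conclusion

We have shown that release dates, resource-dependent processing times and a machine limit, even taken together, leave the approximation threshold of scheduling with one resource at $3/2$. For polynomially bounded capacity, there is a PTAS.

Three questions remain. The exponent of our running time depends on $\varepsilon$, and it would be desirable to achieve time $f(\varepsilon)\,\mathrm{poly}(|I|)$. We do not know whether the ratio $3/2$ itself can be attained. Finally, the threshold for jobs with both release dates and delivery times is open, since our repacking may delay an urgent job by more than half the horizon.
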